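\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pd}{\partial}

\begin{document}
\title[Counterexamples to two pinching conjectures]{Counterexamples to the Ricci and sectional pinching conjectures for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the two conjectures of Gu and Xu that mean curvature flow takes a closed submanifold of a space form to a round point or a great sphere whenever it satisfies Ejiri's Ricci pinching condition or the Yau--Itoh sectional pinching condition. In every sufficiently large dimension $n$, we construct an isometric embedding of the round sphere in $\R^{n+5}$ which satisfies both conditions and becomes singular without shrinking to a point. This behaviour is stable under perturbation and occurs in every space form. Immersed examples show that the sectional conjecture fails in all dimensions $n\ge2$, and that the Ricci conjecture fails in dimension three.
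\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\mathbb M^N_K$ be the simply connected space form of dimension $N$ and curvature $K$. We are concerned with the mean curvature flow of closed $n$-dimensional submanifolds of $\mathbb M^N_K$ which satisfy one of the pinching conditions
\begin{equation}\label{eq:Ricci}
\Ric>(n-2)\Big(K+\frac{|H|^2}{n^2}\Big)>0\qquad(n\ge3)
\end{equation}
or
\begin{equation}\label{eq:sectional}
\sec>\frac{n}{2(n+1)}\Big(K+\frac{|H|^2}{n^2}\Big)>0\qquad(n\ge2)\,.
\end{equation}
Here $H$ denotes the trace of the second fundamental form $A$. Either condition forces a closed submanifold with parallel mean curvature to be totally umbilic. For \eqref{eq:Ricci}, this was proved by Xu and Gu \cite{XuGu}, extending Ejiri's theorem \cite{Ej79}. For \eqref{eq:sectional}, see Gu and Xu \cite{GuXu} (cf.\ \cite{It75,Yau}).

In \cite{XuGu} and \cite{GuXu}, respectively, it was conjectured that each condition also forces the flow to converge, either to a round point in finite time or, when $K>0$, to a totally geodesic sphere in infinite time. (The conjecture of \cite{GuXu} allows a smaller constant in low codimension.) These statements would extend Huisken's theorem on convex hypersurfaces \cite{Hu84} to arbitrary codimension. Convergence in higher codimension is known under suitable bounds for $|A|^2$ in terms of $|H|^2$ \cite{AB10,LXYZ}; for recent results under tensorial conditions, see \cite{Chow,NV}.

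We show that both conjectures are false. For all large $n$, the unit sphere $\Sp^n$ admits an \emph{isometric embedding} in $\R^{n+5}$ with $|H|^2<n(n+1)$ whose flow becomes singular while its diameter stays bounded from below (Theorem \ref{thm:main}). This yields, for every $K$, an open set of embedded counterexamples to both conjectures (Corollary \ref{cor:main}). It also shows that the constant in \eqref{eq:sectional} cannot be replaced by any number less than one which is independent of $n$. A separate, topological argument gives immersed counterexamples in $\Sp^{2n}$ to the sectional conjecture for every $n\ge2$, and to the Ricci conjecture for $n=3$ (Theorem \ref{thm:Whitney}).

The embeddings are obtained by rolling up $\R^{n+1}=\R^2\times\R^{n-1}$ along its first factor. When $n$ is large, their evolution is governed by the mean curvature flow of the rolled plane and a solution $Q$ to the heat equation along it: the $(n-2)$-sphere lying over a point of the plane disappears earlier where $Q$ is larger. The condition \eqref{eq:Ricci} leaves just enough room for the roll to nearly collapse by the time the sphere does. We arrange that it collapses much further along one line than along two parallel lines on either side, so that $Q$ develops a ridge between two wells. The use of a sphere of large dimension as an auxiliary factor is familiar from \cite[Section 6]{Pe02}, and our comparison argument is in the spirit of \cite{AS96,Ec04}.

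\section{Pinched spheres}

\subsection{A flat surface}
Set $\omega:=\frac1{10}$ and fix an odd function $\psi\in C^\infty_c(\R)$ satisfying
\[
\psi'(0)=1\,,\quad|\psi'|\le1\quad\text{and}\quad|\psi''|\le\omega\,.
\]
Let $\delta>0$ be small. In this section and the next, $C$ and the constants implicit in $O(\cdot)$ depend only on $\psi$, and $o(1)$ refers to the limit $\delta\to0$. Define
\[
\beta_0:=\delta\psi\,,\quad\alpha_0:=\sqrt{1-\delta^4-\beta_0^2}\,,\quad
\zeta(s):=\int_0^s\sqrt{1-(\alpha_0')^2-\omega^{-2}(\beta_0')^2}\,,
\]
and consider the embedding $F:\R^2\to\R^2\times\C^2=\R^6$ given by
\[
F(s,x):=\big(\zeta(s),\ \delta^2x,\ \alpha_0(s)\e^{ix},\ \omega^{-1}\beta_0(s)\e^{i\omega x}\big)\,.
\]
The vectors $F_s$ and $F_x$ are orthonormal, so $F$ is isometric. Since $\alpha_0'$, $\alpha_0''$ and $\zeta''$ are $O(\delta^2)$, we have $|F_{sx}|^2\le\delta^2+C\delta^4$ and $|F_{ss}|^2\le\delta^2+C\delta^4$, while $|F_{xx}|^2=\alpha_0^2+\omega^2\beta_0^2\le1$. Thus, for small $\delta$,
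\begin{equation}\label{eq:D2F}
|D^2F|^2\le1+4\delta^2\,.
\end{equation}

Denote the inverse of $z=\zeta(s)$ by $s=\sigma(z)$. As $\sigma'=1$ outside a fixed compact set,
\begin{equation}\label{eq:sigma}
\sigma(z)=z+O(\delta^2)\,,\quad\sigma'=1+O(\delta^2)\quad\text{and}\quad(\sigma^2)''=2+O(\delta^2)\,.
\end{equation}
The image of $F$ is the graph of a function $\phi_0:\R^2\to\C^2$ of the variable
\[
y=(y_1,y_2):=(z,\delta^2x)\,.
\]

\subsection{A family of embeddings}
Set
\[
t_\ast:=\tfrac12(1-5\delta^2)\,,\quad t_1:=\tfrac12(1-4\delta^2)\quad\text{and}\quad R^2:=2nt_\ast\,.
\]
Let $\mathcal M^n$ be the round sphere of radius $R$ about the origin in $\R^2\times\R^{n-1}$ and define $X_0:\mathcal M^n\to\R^{n+5}$ by
\[
X_0(s,x,\xi):=(F(s,x),\xi)\,.
\]

\begin{proposition}\label{prop:pinching}
The map $X_0$ is an isometric embedding, and its mean curvature satisfies
\[
R^2|H|^2\le n^2+(1-\delta^2)n\,.
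\]
\end{proposition}
\begin{proof}
The map is the restriction of the isometric embedding $F\times\mathrm{id}$. So $H$ is the orthogonal sum of a vector of length $n/R$ and the trace of $D^2(F\times\mathrm{id})$ over $T\mathcal M$. Choose an orthonormal basis $e_1,e_2$ for $\R^2$ such that $(s,x)=\rho Re_1$ with $\rho\in[0,1]$. The trace in question is then
\[
\Delta F-\rho^2D^2F(e_1,e_1)=(1-\rho^2)\Delta F+\rho^2D^2F(e_2,e_2)\,.
\]
Its length is at most $|D^2F|$, since $|\Delta F|=|D^2F|$ by the Gauss equation. By \eqref{eq:D2F}, $R^2|D^2F|^2\le n(1-5\delta^2)(1+4\delta^2)\le(1-\delta^2)n$.
\end{proof}

\section{Estimates for the model flow}

Consider the equations
\begin{equation}\label{eq:model}
\pd_t\phi=g^{ij}\phi_{ij}\quad\text{and}\quad\pd_tQ=g^{ij}Q_{ij}\,,
\end{equation}
where subscripts denote derivatives with respect to $y$ and $g^{ij}$ is the inverse of $\delta_{ij}+\langle\phi_i,\phi_j\rangle$. These are the mean curvature flow of the graph of $\phi$ and the heat equation along it, written in graphical coordinates. We impose the initial conditions
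\[
\phi(\cdot,0)=\phi_0\quad\text{and}\quad Q(\cdot,0)=\sigma(z)^2+x^2\,.
\]

\begin{theorem}\label{thm:model}
If $\delta$ is sufficiently small, then this problem has a smooth solution on $\R^2\times[0,t_1]$ for which $D^2\phi$ and $D^2Q$ are bounded. Moreover, $Q=x^2+q(z,t)$, where
\begin{equation}\label{eq:ridge}
q(0,t_\ast)\ge q(\pm1,t_\ast)+1\,.
\end{equation}
\end{theorem}

Only the statement of Theorem \ref{thm:model} is needed in later sections. To prove it, we seek $\phi$ in the form
\[
\phi=\big(\alpha(z,t)\e^{ix},\ \omega^{-1}\beta(z,t)\e^{i\omega x}\big)
\]
with $\alpha$ and $\beta$ real. The metric of the graph is then $a^{-1}dz^2+G\,dx^2$, where
\[
a:=\big(1+\alpha_z^2+\omega^{-2}\beta_z^2\big)^{-1}\quad\text{and}\quad G:=\delta^4+\alpha^2+\beta^2\,.
\]
In terms of the operator $P:=\pd_t-a\pd_z^2$, the system \eqref{eq:model} becomes
\begin{equation}\label{eq:reduced}
P\alpha=-\frac\alpha G\,,\qquad P\beta=-\frac{\omega^2\beta}G\,,\qquad Pq=\frac2G\,.
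\end{equation}
Set $\tau:=1-2t$, so that $t\le t_1$ means $\tau\ge4\delta^2$. The function $G-\tau$ vanishes initially and satisfies
\begin{equation}\label{eq:G}
P(G-\tau)=S:=2\,\frac{(1-\omega^2)\beta^2+\delta^4}{G}-2a(\alpha_z^2+\beta_z^2)\,.
\end{equation}
Differentiating \eqref{eq:reduced} gives
\begin{align}
\pd_t\beta_z-(a\beta_{zz})_z={}&-\frac{\omega^2}{G}\beta_z+\frac{\omega^2\beta G_z}{G^2}\,,\label{eq:betaz}\\
\pd_t\alpha_z-(a\alpha_{zz})_z={}&\frac{2\alpha^2-G}{G^2}\alpha_z+\frac{2\alpha\beta\beta_z}{G^2}\,.\label{eq:alphaz}
\end{align}
In this section, the maximum principle is only applied to bounded solutions of equations with bounded coefficients, so the noncompactness of $\R$ causes no difficulty.

\begin{lemma}\label{lem:apriori}
Set $\nu:=\omega^2/8$. If $\delta$ is sufficiently small, then $(\alpha,\beta)$ exists on $\R\times[0,t_1]$, is bounded along with each of its derivatives, and satisfies
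\begin{gather*}
\tau-2\delta^2\le G\le\tau+C\delta^2\,,\\
|\beta|\le C\delta\tau^\nu\,,\qquad|\beta_z|\le\tfrac65\delta\,,\qquad|\alpha_z|\le C\delta^2\tau^{-\frac12}\,.
\end{gather*}
\end{lemma}
\begin{proof}
The system is strictly parabolic and the initial data are constant outside a compact set, so a solution with bounded derivatives exists for a short time. The inequalities
\begin{equation}\label{eq:bootstrap}
\tau-3\delta^2\le G\le\tau+\delta\,,\qquad|\beta_z|\le2\delta\,,\qquad|\alpha_z|\le\delta^{2-\nu}\tau^{-\frac12}
\end{equation}
hold with room to spare at $t=0$. Suppose that they hold on $[0,t')$ for some $t'\le t_1$. On this interval, $G\ge\tau-3\delta^2\ge\tau/4\ge\delta^2$. Hence $\alpha_z$ and $\beta_z$ are bounded solutions to the uniformly parabolic divergence form equations \eqref{eq:betaz} and \eqref{eq:alphaz}, whose right hand sides are bounded. The De Giorgi--Nash and Schauder estimates \cite{LSU} then bound all derivatives, and the solution extends past $t'$. The asserted estimates are strictly stronger than \eqref{eq:bootstrap} for small $\delta$, so it suffices to derive them from \eqref{eq:bootstrap}.

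While $\tau\ge\delta$, we have $G\le2\tau$. The maximum principle applied to \eqref{eq:reduced} therefore gives
\[
|\beta|\le C\delta\max\{\tau,\delta\}^{\omega^2/4}\le C\delta\tau^\nu\,,
\]
where we used $\max\{\tau,\delta\}\le\sqrt\tau$. Next, as $\alpha^2\le G$,
\[
\frac{|G_z|}{G^2}\le\frac{2|\alpha_z|}{G^{3/2}}+\frac{2|\beta\beta_z|}{G^2}\le C\delta^{2-\nu}\tau^{-2}\,,
\]
and so \eqref{eq:betaz} yields
\[
|\beta_z|\le\delta+C\delta^3+C\delta^{3-\nu}\int_0^{t_1}\tau^{\nu-2}\,dt\le\delta+C\delta^{1+\nu}\le\tfrac65\delta\,.
\]

The coefficient of $\alpha_z$ on the right of \eqref{eq:alphaz} is at most $(\tau-3\delta^2)^{-1}$. Thus $\sqrt{\tau-3\delta^2}\,\alpha_z$ solves an equation whose zeroth order coefficient is nonpositive and whose inhomogeneous term is bounded by $C\delta^2\tau^{\nu-1}$. It is $O(\delta^2)$ initially, and hence remains so. This proves the estimate for $\alpha_z$.

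Inserting these three bounds into the definition of $S$, we find that
\begin{equation}\label{eq:S}
-3\delta^2-C\delta^4\tau^{-1}\le S\le C\delta^2\tau^{2\nu-1}\,.
\end{equation}
By \eqref{eq:G}, $-\frac32\delta^2-C\delta^4|\log\delta|\le G-\tau\le C\delta^2$, which completes the proof.
\end{proof}

At time $t_\ast$, the function $G$ is thus of order $\delta^2$. We now show that it is much smaller at $z=0$, where $\beta$ vanishes, than at $z=\pm1$.

\begin{lemma}\label{lem:contrast}
If $\delta$ is sufficiently small, then
\[
G(0,t_\ast)\le7\delta^2\quad\text{and}\quad G(\pm1,t_\ast)\ge80\delta^2\,.
\]
\end{lemma}
\begin{proof}
Let $\mathcal H_t$ be the heat semigroup of $\R$, and set $B(\cdot,t):=\mathcal H_t\psi$ and $b:=\tau^{\omega^2/2}B$. Then
\[
\Big(P+\frac{\omega^2}G\Big)\Big(\frac\beta\delta-b\Big)=(a-1)b_{zz}+\omega^2\Big(\frac1\tau-\frac1G\Big)b\,.
\]
By Lemma \ref{lem:apriori}, $a-1$ and $G-\tau$ are $O(\delta^2)$, and by \eqref{eq:sigma} so is the initial value of $\beta/\delta-b$. It follows that $\beta/\delta\to b$ uniformly on $\{\tau\ge\tau_0\}$ for each fixed $\tau_0>0$. The functions
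\[
f_\delta:=2(1-\omega^2)\frac{\beta^2}{\delta^2G}\quad\text{and}\quad f:=2(1-\omega^2)\tau^{\omega^2-1}B^2
\]
are both bounded by the integrable function $C\tau^{2\nu-1}$, and therefore
\[
\int_0^{t_\ast}\sup_z|f_\delta-f|\,dt=o(1)\,.
\]

Define
\[
Y(\cdot,t):=\int_0^t\mathcal H_{t-t'}f(\cdot,t')\,dt'\,.
\]
Since $|f_{zz}|\le C\tau^{\omega^2-1}$, we have $|Y_{zz}|\le C$ for $t<\frac12$. By \eqref{eq:G},
\[
P\Big(\frac{G-\tau}{\delta^2}-Y\Big)=-\frac{2a\beta_z^2}{\delta^2}+\Big[f_\delta-f+\frac{2\delta^2}G-\frac{2a\alpha_z^2}{\delta^2}+(a-1)Y_{zz}\Big]\,.
\]
The first term on the right lies in $[-3,0]$, and the supremum norm of the bracket has integral $o(1)$ over $[0,t_\ast]$. For small $\delta$, we conclude that
\begin{equation}\label{eq:GY}
Y-2\le\frac{G-\tau}{\delta^2}\le Y+1\quad\text{on}\quad\R\times[0,t_\ast]\,.
\end{equation}

It remains to estimate $Y$. The function $B(\cdot,t)$ is odd and $1$-Lipschitz, so $B^2\le z^2$ and
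\[
Y(0,t)\le\int_0^t\frac{4(t-t')}{1-2t'}\,dt'\le2t\le1\,.
\]
In the other direction, Jensen's inequality gives $\mathcal H_{t-t'}(B(\cdot,t')^2)\ge B(\cdot,t)^2$, whence
\[
Y\ge\frac{1-\omega^2}{\omega^2}\big(1-\tau^{\omega^2}\big)B^2=99\big(1-\tau^{\omega^2}\big)B^2\,.
\]
As $|\psi''|\le\omega$, we have $|B(\pm1,t)|\ge\psi(1)-\omega t\ge1-\omega=\frac9{10}$. Since $99\cdot\frac{81}{100}>80$, we obtain $Y(\pm1,t_\ast)\ge80$ for small $\delta$. Now put $\tau=5\delta^2$ in \eqref{eq:GY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Lemma \ref{lem:apriori} provides $\phi$. Let $q-\sigma^2$ be the bounded solution to
\[
P(q-\sigma^2)=\frac2G+a(\sigma^2)''
\]
with zero initial value. The coefficient and the right hand side have bounded derivatives of all orders, and hence so does $q-\sigma^2$. In particular, $D^2Q$ is bounded. Using \eqref{eq:G}, we compute
\[
P\big(q-\sigma^2-2t+\log G\big)=\frac SG+a\frac{G_z^2}{G^2}+a(\sigma^2)''-2\,.
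\]
Lemma \ref{lem:apriori} and \eqref{eq:S} give $|G_z|\le C\delta^2$ and $|S|\le C\delta^2\tau^{2\nu-1}$. Together with \eqref{eq:sigma}, these bound the right hand side by $C\delta^2\tau^{2\nu-2}$, whose integral over $[0,t_1]$ is $O(\delta^{4\nu})$. Therefore
\[
q=\sigma^2+2t-\log G+o(1)\,,
\]
and Lemma \ref{lem:contrast} yields
\[
q(0,t_\ast)-q(\pm1,t_\ast)\ge\log\tfrac{80}7-1-o(1)\,.
\]
This proves \eqref{eq:ridge}, since $\frac{80}7>\e^2$.
\end{proof}

\section{A barrier}

We now fix $\delta$ so that Proposition \ref{prop:pinching} and Theorem \ref{thm:model} apply. In this section, constants may depend on $\delta$ but are \emph{independent of $n$}.

Let $\Pi$ be an $n$-plane in $\R^{n+5}$, which we identify with the orthogonal projection onto it. For a function $f$ on $\R^{n+5}\times[0,t_1]$, set
\[
\nabla f:=\Pi(Df)\quad\text{and}\quad\mathcal L_\Pi f:=\pd_tf-\tr_\Pi D^2f\,.
\]
Along a mean curvature flow, $(\pd_t-\Delta)f=\mathcal L_\Pi f$, where $\Pi$ is the tangent plane. Write points of $\R^{n+5}$ as $(y,w,\xi)\in\R^2\times\R^4\times\R^{n-1}$ and define
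\begin{align*}
h:={}&w-\phi(y,t)\,,\\
u:={}&R^2-2(n-2)t-|\xi|^2-Q(y,t)\,,\\
W:={}&1+|y|^2+4t\,.
\end{align*}
At $t=0$, the common zero set of $h$ and $u$ is the image of $X_0$. The next estimate will confine the flow to a neighbourhood of this zero set at later times.

\begin{proposition}\label{prop:barrier}
Set $m_n(t):=1/\max\{1,2n(t_\ast-t)\}$. There is a constant $C_0$, independent of $n$, such that the function
\[
\Phi:=\e^{-C_0t}\big(|h|^2+u^2\big)-C_0W\int_0^tm_n
\]
satisfies $\mathcal L_\Pi\Phi\le0$ on $\R^{n+5}\times[0,t_1]$ for every $n$-plane $\Pi$.
\end{proposition}
\begin{proof}
Fix a point, a time and a plane, and set $\gamma^{ij}:=\langle\nabla y_i,\nabla y_j\rangle$. By \eqref{eq:model},
\begin{align*}
\mathcal L_\Pi h={}&(\gamma^{ij}-g^{ij})\phi_{ij}\,,\\
\mathcal L_\Pi u={}&(\gamma^{ij}-g^{ij})Q_{ij}+2\big(|\nabla\xi|^2-(n-2)\big)\,.
\end{align*}
Choose a unit vector $e\in\R^{n-1}$ with $\xi=|\xi|e$ and set $\theta:=|\Pi e|\le1$. Let $\Pi_0$ be the direct sum of $e^\perp\subset\R^{n-1}$ and the tangent plane to the graph of $\phi(\cdot,t)$ over $y$. The numbers $\gamma^{ij}-g^{ij}$ are entries of the matrix $\Pi-\Pi_0$. As this matrix is trace-free, $(n-2)-|\nabla\xi|^2$ is the sum of its first six diagonal entries. Hence
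\[
|\mathcal L_\Pi h|+|\mathcal L_\Pi u|\le C|\Pi-\Pi_0|\,.
\]
The gradients of the four components of $h$ span the normal space to the graph in $\R^6$, and their Gram matrix is at least the identity. Consequently,
\[
|\Pi-\Pi_0|^2=2\tr\big(\Pi\,\Pi_0^\perp\big)\le2|\nabla h|^2+2\theta^2\,.
\]
Using $\mathcal L_\Pi(f^2)=2f\mathcal L_\Pi f-2|\nabla f|^2$ and Young's inequality, we obtain
\begin{equation}\label{eq:barrier1}
\mathcal L_\Pi\big(|h|^2+u^2\big)\le-2|\nabla u|^2+C\big(|h|^2+u^2\big)+\theta^2\,.
\end{equation}

To estimate $\theta$, note that $|Q|+|DQ|^2\le CW$, since $D^2Q$ is bounded. The identity $\nabla u=-2|\xi|\Pi e-\nabla Q$ thus gives $|\xi|^2\theta^2\le|\nabla u|^2+CW$. Moreover, since $R^2=2nt_\ast$,
\[
2n(t_\ast-t)\le|\xi|^2+|u|+|Q|\,.
\]
Multiplying by $\theta^2$ and recalling that $\theta^2\le1\le W$, we arrive at
\[
\theta^2\le m_n\big(|\nabla u|^2+u^2+CW\big)\,.
\]
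As $m_n\le1$, \eqref{eq:barrier1} now implies that
\[
\mathcal L_\Pi\big(|h|^2+u^2\big)\le C_0\big(|h|^2+u^2\big)+C_0m_nW
\]
for some $C_0$. This suffices, because $\mathcal L_\Pi W=4-2|\nabla y|^2\ge0$.
\end{proof}

The inequality \eqref{eq:ridge} enters through the following lemma.

\begin{lemma}\label{lem:forbidden}
There exists $n_0$ such that, for each $n\ge n_0$, we can find $T_n\in(0,t_1)$ for which $\Phi>\frac1n$ on both of the sets
\begin{enumerate}
\item $\{y=(\pm1,0),\ \xi=0\}\times[0,T_n]$, and
\item $\{y_1=0\}\times\{T_n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $T_n$ by
\[
R^2-2(n-2)T_n=q(0,t_\ast)-\tfrac12\,.
\]
Then $|T_n-t_\ast|\le C/n$. So, for large $n$, we have $T_n\in(0,t_1)$ and $\int_0^{T_n}m_n\le Cn^{-1}\log n$. Note that $\pd_tq$ is bounded, by \eqref{eq:model}. On the first set, \eqref{eq:ridge} therefore gives, for large $n$,
\begin{align*}
u={}&q(0,t_\ast)-\tfrac12+2(n-2)(T_n-t)-q(\pm1,t)\\
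\ge{}&\tfrac12+\big(2(n-2)-C\big)(T_n-t)-\tfrac Cn\ \ge\ \tfrac14\,,
\end{align*}
while $W\le4$. On the second set,
\[
u\le q(0,t_\ast)-\tfrac12-q(0,T_n)-\delta^{-4}y_2^2\le-\tfrac14-y_2^2\,,
\]
while $W\le3+y_2^2$. In either case $u^2\ge W/64$, and so
\[
\Phi\ge\Big(\frac{\e^{-C_0}}{64}-\frac{C\log n}n\Big)W>\frac1n
\]
once $n$ is large enough.
\end{proof}

\section{Singularity formation}

Let us say that a closed immersed submanifold \emph{pinches} if its mean curvature flow has a finite maximal time of existence and the diameter of its image stays bounded away from zero up to that time. Such a flow converges neither to a point nor to a totally geodesic sphere.

\begin{theorem}\label{thm:main}
There exist $\varepsilon\in(0,1)$ and $n_0\in\mathbb N$ such that, for each $n\ge n_0$, the unit sphere admits a smooth isometric embedding $X:\Sp^n\to\R^{n+5}$ which satisfies
\begin{equation}\label{eq:main}
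|H|^2\le n^2+(1-\varepsilon)n
\end{equation}
and pinches. Moreover, there exists $\eta=\eta(n)>0$ such that every smooth immersion within distance $\eta$ of $X$ in $C^0$ pinches with respect to each of the metrics
\[
\overline g_K:=\big(1+\tfrac K4|p|^2\big)^{-2}|dp|^2\,,\qquad|K|<\eta\,.
\]
\end{theorem}

We first explain how this settles the conjectures. By \eqref{eq:main} and the inequality $(n-2+\varepsilon)(n+1-\varepsilon)<n(n-1)$, the embedding $X$ satisfies
\begin{equation}\label{eq:strong}
\sec>\frac{n-2+\varepsilon}{n-1}\Big(K+\frac{|H|^2}{n^2}\Big)>0
\end{equation}
with $K=0$. (The mean curvature cannot vanish, by the Gauss equation.) The metric $\overline g_K$ has constant curvature $K$, and \eqref{eq:strong} continues to hold for small $|K|$ and for immersions which are $C^2$-close to $X$. Both \eqref{eq:strong} and the property of pinching are unaffected by scaling the ambient metric, so we can reach any value of $K$. Finally, for $n\ge3$, \eqref{eq:strong} implies \eqref{eq:Ricci} and \eqref{eq:sectional}.

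\begin{corollary}\label{cor:main}
For each $n\ge n_0$ and $K\in\R$, there is a nonempty $C^2$-open set of embeddings $\Sp^n\to\mathbb M^{n+5}_K$ which satisfy \eqref{eq:strong} and pinch. In particular, the Ricci and sectional pinching conjectures are both false.
\end{corollary}

Composing with a totally geodesic inclusion gives counterexamples in every higher codimension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\varepsilon:=\delta^2$ and obtain $X$ by rescaling $X_0$, so that \eqref{eq:main} is Proposition \ref{prop:pinching}. It is enough to prove the remaining claims for $X_0$. Increase the number $n_0$ of Lemma \ref{lem:forbidden} so that $R>\sigma(1)$ for $n\ge n_0$, and fix such an $n$.

Let $\mathcal B$ be a closed Euclidean ball about the origin whose interior contains the image of $X_0$. Let $\widetilde X:\mathcal M\times[0,T)\to\mathbb M^{n+5}_K$ be a maximal mean curvature flow, written in the coordinates in which the metric is $\overline g_K$, where $|K|<\eta$ and $|\widetilde X(\cdot,0)-X_0|<\eta$. For small $\eta$, the set $\mathcal B$ is a strictly convex geodesic ball which contains the initial immersion, and hence the whole flow. On $\mathcal B\times[0,t_1]$, the trace of the Hessian of $\Phi$ over an $n$-plane changes by at most $C(n)|K|$ when the Euclidean metric is replaced by $\overline g_K$. So Proposition \ref{prop:barrier} gives $(\pd_t-\Delta)\Phi\le C(n)|K|$ along the flow. Since $\Phi(\cdot,0)$ vanishes on the image of $X_0$, the maximum principle shows that, for small $\eta$,
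\[
\Phi\big(\widetilde X(\cdot,t),t\big)\le\tfrac1n\quad\text{for}\quad t\in I:=[0,T)\cap[0,T_n]\,.
\]
The flow therefore avoids both of the sets in Lemma \ref{lem:forbidden}.

Consider the projection $\pi(y,w,\xi):=(y,\xi)\in\R^{n+1}$ and the points $p_\pm:=((\pm1,0),0)$. The map $\pi\circ X_0$ is a diffeomorphism onto the boundary of the domain
\[
\big\{\sigma(y_1)^2+\delta^{-4}y_2^2+|\xi|^2<R^2\big\}\,,
\]
which contains $p_\pm$. Its winding number about each of these points is thus nonzero, and for small $\eta$ the same is true of $\pi\circ\widetilde X(\cdot,0)$. By part (1) of Lemma \ref{lem:forbidden}, $\pi\circ\widetilde X(\cdot,t)$ misses $p_\pm$ for all $t\in I$, so these winding numbers do not change. In particular, its image does not lie in any half-space which omits $p_+$ or $p_-$. Hence
\begin{equation}\label{eq:width}
\min_{\mathcal M\times\{t\}}y_1\le-1\quad\text{and}\quad\max_{\mathcal M\times\{t\}}y_1\ge1\quad\text{for all}\quad t\in I\,.
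\end{equation}
As $\mathcal M$ is connected, the flow meets $\{y_1=0\}$ at every time in $I$. By part (2) of Lemma \ref{lem:forbidden}, $T_n\notin I$. That is, $T\le T_n$ and $I=[0,T)$, and \eqref{eq:width} is the required lower bound for the diameter.
\end{proof}

\section{Immersed examples in every dimension}

If self-intersections are allowed, then convergence can be obstructed topologically. We use a variant of the Whitney sphere \cite{Wh44}. For the Euclidean flow of equivariant Lagrangian spheres of this kind, see \cite{SS19}.

\begin{theorem}\label{thm:Whitney}
Given $n\ge2$ and $0<\lambda<\frac{n^2}{(n+1)^2}$, there is a smooth immersion of $\Sp^n$ in the unit sphere $\Sp^{2n}$ which satisfies
\[
\sec>\lambda\Big(1+\frac{|H|^2}{n^2}\Big)
\]
and whose mean curvature flow converges neither to a round point nor to a totally geodesic sphere.
\end{theorem}

Since $\frac n{2(n+1)}<\frac{n^2}{(n+1)^2}$, the sectional conjecture fails for every $n\ge2$. When $n=3$, the choice $\lambda=\frac12<\frac9{16}$ gives \eqref{eq:Ricci}, so the Ricci conjecture fails in dimension three as well.

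\begin{proof}
Choose $k>1$ with $\lambda<n^2/(n+k)^2$. Consider the curve $\gamma=r\e^{i\varphi}$ in $\C$ given by $r^k=\cos k\varphi$ for $|\varphi|<\frac\pi{2k}$, and the immersion
\[
Z(\varphi,v):=\gamma(\varphi)v\in\C^n\,,\qquad v\in\Sp^{n-1}\subset\R^n\,.
\]
Near its two ends, in the coordinate $\chi:=rv$, it takes the form
\[
\chi\mapsto\exp\big(\pm\tfrac ik\arccos|\chi|^k\big)\chi\,.
\]
So $Z$ extends to a $C^2$ immersion of $\Sp^n$ which sends both poles to the origin. The tangent planes there, $\e^{\pm i\pi/(2k)}\R^n$, are transverse. There are no other double points, since $\gamma$ is injective and lies in the open right half-plane.

Set $\mu:=r^{k-1}$. The derivative of $\varphi$ with respect to arc length is $\mu$, and the tangent angle of $\gamma$ is $(k+1)\varphi+\frac\pi2$. In an orthonormal frame with $e_1$ along $\gamma$, the nonzero components of $A$ are therefore
\[
A_{11}=(k+1)\mu\,ie_1\,,\quad A_{jj}=\mu\,ie_1\quad\text{and}\quad A_{1j}=\mu\,ie_j\qquad(j\ge2)\,.
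\]
Thus $|H|=(n+k)\mu$, and the curvature operator is diagonal with eigenvalues $k\mu^2$ and (if $n\ge3$) $\mu^2$. The normal part of the position vector has length $r^2\mu\le\mu$.

Now equip $\C^n$ with the metric $\overline g_K=\e^{2f}|dp|^2$, where $K>0$ is small. In orthonormal frames, the second fundamental form becomes $\e^{-f}(A-(Df)^\perp g)$, where $g$ is the identity matrix. Since $|(Df)^\perp|\le\frac K2\mu$, this differs from $A$ by at most $CK\mu$, with $C=C(n,k)$. By the Gauss equation,
\[
\sec\ge K+(1-CK)\mu^2\quad\text{and}\quad|H|^2\le(1+CK)(n+k)^2\mu^2\,.
\]
For small $K$, we deduce that $\sec>\lambda(K+|H|^2/n^2)$ everywhere, including at the poles, where $A=0$. Read through the Gauss equation, this is an open condition on the $2$-jet of the immersion. We may therefore replace $Z$ by a smooth immersion, $C^2$-close to it, which satisfies the same inequality and still has exactly one, transverse, double point. Scale the ambient metric so that $K=1$.

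For self-transverse immersions $\Sp^n\to\Sp^{2n}$, the parity of the number of double points is invariant under regular homotopy \cite{Wh44}. Mean curvature flow is a regular homotopy, so the solution starting from $Z$ is never an embedding. If it converged smoothly to a totally geodesic sphere, or to a round sphere after rescaling, then at late times it would be $C^1$-close to a covering of that sphere. As $n\ge2$, it would then be an embedding, which is a contradiction.
\end{proof}

\begin{remark}
We have not estimated $n_0$. Our arguments do not decide the Ricci conjecture for $4\le n<n_0$, and in large dimensions they do not treat codimensions less than five. All of the examples are diffeomorphic to $\Sp^n$, so they do not bear on the differentiable sphere conjectures of \cite{GuXu,XuGu}.
\end{remark}

\end{document}
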